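\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\compl}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Deriving Conjunctions of Concepts from Streams of Collapses:\\
Exact Limits for the Pet Fish Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gabora and Aerts accommodated the guppy effect in the State Context Property
(SCOP) formalism by giving a conjunction a context of its own, with
probabilities taken from experiment. We construct this context from those of
the constituent concepts, as a stream of quantum collapses that reduces to
logical conjunction when the concepts are compatible. Two collapses are known
to be unable to produce a guppy effect. We show that three suffice, and find
its exact range for every greater number when the item is atypical of both
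concepts. A single seven-dimensional model reproduces any finite table of
overextended judgments lying strictly between 0 and 1. For any number of
concepts we obtain sharp limiting relations between the size of the effect and
the length of the stream, which distinguish two concepts from three or more.
Long streams converge to an operation on the lattice of properties. Under this
operation, the conjunctions of which an item is a good example can form any
family closed under unions, and no other.
\end{abstract}

\section{Introduction}

A theory of concepts should say how the meaning of a combination arises from
its parts. The standard obstacle is the {\it guppy effect}: an item can be a
poor example of {\bf pet}, a poor example of {\bf fish}, and an excellent
example of {\bf pet fish} (Osherson and Smith 1981). Let $a$, $b$ and $c$ be the
probabilities of endorsing the item in these three cases. The effect is present
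when $c>\max(a,b)$, and we call it {\it strong} when $a$ and $b$ are near 0
while $c$ is near 1.

Gabora and Aerts (2002) made conceptual distance depend on context, so that
{\bf guppy} can be remote in two contexts and near in a third. However, nothing
in their calculation connects the third context with the first two. They also
suggested, without a quantitative model, that each constituent acts as a context
for the other, and that conjunctions take shape through repeated collapse.

This paper turns these suggestions into a derivation. The probability $c$
becomes a consequence of the representation of the constituents, and we
determine how large it can be for a given amount of reflection.

\section{Limitations of Earlier Approaches}

We first review the models that introduce a new state for a conjunction, and
then those that apply its constituents one after the other.

\subsection{Conjunctions as New States}

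Aerts and Gabora (2005) described {\bf pet fish} in a tensor product, using data
on {\bf pet} under contexts such as `the pet is a fish'. Later models represent
the concepts by orthogonal unit vectors $\psi_A,\psi_B$, and the conjunction by
their superposition (Aerts 2009, Aerts {\it et al.} 2012). If $M$ is the
projection belonging to the item, then
\begin{equation}\label{eq:ceiling}
c=\tfrac12\|M\psi_A+M\psi_B\|^2\le a+b .
\end{equation}
Mixing this value with the product $ab$, as in the Fock space model, preserves
the inequality. Thus the strong effect is excluded. Aerts {\it et al.} (2016b)
remove such restrictions by inserting a further projection, chosen for each
item, and renormalizing. The value for the conjunction is then fitted through
this additional context.

\subsection{Conjunctions as Sequences}

Busemeyer {\it et al.} (2011) represent the constituents by projections $P,Q$
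and put $c=\|QP\psi\|^2$. Nothing is added for the conjunction, but
$c\le\|P\psi\|^2$. Hampton (2013) objected that this account therefore cannot
capture the guppy effect, and Aerts {\it et al.} (2016a) raise the same objection
for double conjunction fallacies. If instead arbitrary changes of state are
allowed, any sequential data can be fitted, even classically (Tull and Ozawa
2026). We will keep the projective collapse and allow the sequence to continue.

\section{A Formalism that Incorporates Repeated Collapse}

In this section we specify the SCOP that we use, and build the context of a
conjunction within it.

\subsection{States, Contexts and Properties}

The item under consideration puts the mind in a state $\psi$, a unit vector of a
finite-dimensional complex Hilbert space ${\cal H}$. To each of the concepts
$A_1,\ldots,A_n$ corresponds an orthogonal projection $P_i$, and we write
$P_i^\perp=1-P_i$. The context `is this a good example of $A_i$?' gives the answer
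yes with probability $a_i=\|P_i\psi\|^2$, the {\it weight} of $A_i$. It collapses
the state to the normalization of $P_i\psi$ after yes, and of $P_i^\perp\psi$
after no. For two concepts we write $A,B$, $P,Q$ and $a,b$.

\subsection{Streams of Collapses}

\begin{definition}
A {\rm stream} is a finite decision tree. Each inner node applies the context of
one concept and branches on the answer, and each leaf accepts or rejects. Its
{\rm length} is its depth. It is a {\rm conjunction stream} if, whenever the
answers are supplied by fixed truth values for $A_1,\ldots,A_n$, it accepts
exactly when all of them are true.
\end{definition}

A stream is itself a context of the SCOP, and its transition probabilities follow
from those of the constituents. We denote by $c$ the total probability that a
conjunction stream accepts; no runs are discarded. When the $P_i$ commute,
repeated questions receive the same answers, so
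$c=\|P_1\cdots P_n\psi\|^2\le\min_i a_i$. Any guppy effect is therefore due to
the concepts changing the state for one another.

Two verdicts correspond naturally to the two modes of thought discussed by
Gabora and Aerts. The {\it analytic} verdict accepts if every answer was yes. The
{\it associative} verdict accepts if each concept received a yes at some moment.
Either gives a conjunction stream, provided every concept is asked on the branch
on which all answers are yes, and, for the analytic verdict, nothing else is
needed since any no rejects. (Accepting on a yes anywhere in a sequence is
familiar from quantum tests of disjunctions; see Harrow {\it et al.} 2017.)

\subsection{Two Concepts in the Context of One Another}

The following description of alternating measurements is standard (Halmos 1969,
Marriott and Watrous 2005). Put $T=1-(P-Q)^2$, so that $0\le T\le1$, and write
$P^1=P$, $P^0=P^\perp$. Multiplying out shows that $T$ commutes with $P$ and $Q$,
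and that $P^xQ^yP^x$ equals $P^xT$ if $x=y$ and $P^x(1-T)$ otherwise. The same
holds with $P$ and $Q$ exchanged. Suppose we ask $A,B,A,\ldots$ in turn. By
induction, a record with first answer $x$, in which consecutive answers agree $j$
times and disagree $l$ times, has probability
\begin{equation}\label{eq:record}
\langle\psi,P^x\,T^j(1-T)^l\psi\rangle .
\end{equation}

\section{Application to the Pet Fish Problem}

We now calculate the range of $c$ for one item, and then represent many items at
once.

\subsection{The Exact Size of the Guppy Effect}\label{sec:plane}

Write $a=\sin^2\alpha$ and $b=\sin^2\beta$ with $0\le\alpha,\beta\le\pi/2$, and
put $\tau=\cos^2(\alpha+\beta)$.

\begin{theorem}\label{th:two}
Let $a,b\le1/10$ and $m\ge3$. Over all dimensions, all projections and states
with weights $a,b$, and all conjunction streams of length at most $m$, the
possible values of $c$ are exactly those with
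\begin{equation}\label{eq:two}
0\le c\le C_m(a,b):=1-\bigl(1-\max(a,b)\bigr)\tau^{m-1}-(1-\tau)^{m-1}.
\end{equation}
\end{theorem}

The upper bound is proved in Appendix \ref{app:two}. To attain it, suppose
$a\ge b$ and take the {\it plane model}: $\psi=(1,0)\in\compl^2$, with $P$ and $Q$
projecting on $(\sin\alpha,\cos\alpha)$ and $(-\sin\beta,\cos\beta)$. Here $T$ is
the scalar $\tau$. Ask $m$ alternating questions beginning with $A$, and reject
only the three records
\begin{equation}\label{eq:three}
0000\ldots,\qquad 0101\ldots,\qquad 1010\ldots
\end{equation}
By (\ref{eq:record}), $c=C_m(a,b)$. A model with $PQ=0$ and the same weights gives
$c=0$. Superposing the two states in the direct sum of the models gives every
value in between.

The associative verdict also produces the effect. In the plane model a yes occurs
among the first $m-1$ answers with probability $1-(1-a)\tau^{m-2}$, and the first
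yes is followed by another with probability $\tau$. Hence for this verdict
\begin{equation}\label{eq:assoc}
c\ge\tau\bigl(1-(1-a)\tau^{m-2}\bigr).
\end{equation}
For $a=b=0.1$ and three collapses, (\ref{eq:assoc}) gives $c>0.27$, and
$C_3=0.50176$. By comparison, the product $QP$ allows at most $0.1$, and
(\ref{eq:ceiling}) at most $0.2$. Taking $a=b$ small and positive, and then $m$
large, gives the strong effect.

Gabora and Aerts assign to a probability $\mu$ the distance
$\sqrt{2(1-\sqrt\mu)}$. Applied to acceptance probabilities, Theorem \ref{th:two}
says that the least distance from the item to {\bf pet fish}, given its distances
to {\bf pet} and to {\bf fish}, is $\sqrt{2(1-\sqrt{C_m(a,b)})}$.

\subsection{One Model for Any Number of Items}

Let ${\cal D}=\{(a,b,c)\in[0,1]^3: c\ge a+b-1\}$. It contains every
{\it overextended} triple, that is, every triple with $c>\min(a,b)$. Let
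${\cal D}_\delta$ consist of the triples that remain in ${\cal D}$ when each
coordinate is changed by at most $\delta$. Any finite set of interior points of
${\cal D}$ lies in some ${\cal D}_\delta$.

\begin{theorem}\label{th:seven}
For $0<\delta\le1/10$ there are projections $P,Q$ on $\compl^7$ such that the
alternating stream of length $2\lceil\delta^{-1}\ln(2/\delta)\rceil+2$, with the
associative verdict, gives each triple of ${\cal D}_\delta$ exactly, for a
suitable state. For small $\delta$, no fixed pair of projections and conjunction
stream can do this in a lower dimension, and any that does it has length at least
$(1-o(1))\ln(1/\delta)/(4\delta)$.
\end{theorem}

The proof is in Appendix \ref{app:seven}. Only the state varies from one item to
the next. The theorem also covers the task of naming an example, which is the one
Gabora and Aerts use for their probability distance. Suppose a subject draws
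candidates uniformly from a finite list, considers each afresh, and names the
first that is accepted. Naming probabilities are then proportional to acceptance
probabilities. Any three strictly positive naming distributions, divided by 3,
give interior points of ${\cal D}$, and so are reproduced exactly.

\section{Conjunctions of Many Concepts}

We turn to $n$ concepts. We relate the guppy effect first to the mean length of a
stream, then to its greatest length, and finally examine what happens when
reflection continues indefinitely.

\subsection{The Mean Length of a Stream}\label{sec:mean}

\begin{theorem}\label{th:mean}
If all weights are at most $\eps$, and a conjunction stream performs $\bar m$
collapses on average, then $c\le4\eps\bar m$. For each $n\ge2$ and each
$c_0\in(0,1)$ there are models with $c\to c_0$ and $4\eps\bar m\to c_0$ as
$\eps\to0$.
\end{theorem}

To see this, let $i_1,\ldots,i_M$ be the questions on the branch where every
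answer is no. This branch rejects. Put
$\psi_t=P_{i_t}^\perp\cdots P_{i_1}^\perp\psi$, and
\[
s_t=\|\psi_t\|^2,\qquad u_t={\rm Re}\langle\psi,\psi_t\rangle,\qquad
x_t=\|P_{i_t}\psi_{t-1}\|=\sqrt{s_{t-1}-s_t}.
\]
As in O'Donnell and Venkateswaran (2021), Cauchy--Schwarz gives $u_t\le\sqrt{s_t}$
and $u_{t-1}-u_t\le\sqrt{a_{i_t}}\,x_t$. Now introduce
$\Phi_t=4u_t\sqrt{s_t}-3s_t$, so that $\Phi_0=1$ and $\Phi_t\le s_t$. Since
$2\sqrt{s_t}(\sqrt{s_{t-1}}-\sqrt{s_t})\le x_t^2$,
\begin{align*}
\Phi_{t-1}-\Phi_t
&=4(u_{t-1}-u_t)\sqrt{s_{t-1}}+4u_t(\sqrt{s_{t-1}}-\sqrt{s_t})-3x_t^2\\
&\le4\sqrt{a_{i_t}s_{t-1}}\,x_t-x_t^2\le4a_{i_t}s_{t-1}.
\end{align*}
The stream reaches its $t$-th question with probability at least $s_{t-1}$.
Summing therefore gives
\begin{equation}\label{eq:wald}
c\le1-s_M\le4\sum_{t=1}^M a_{i_t}s_{t-1}\le4\eps\bar m .
\end{equation}
The middle inequality strengthens the quantum union bound of Gao (2015), in which
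the factors $s_{t-1}\le1$ are absent.

For sharpness take the plane model with $a=b=\eps$, and $P_i=Q$ for $i\ge2$. Fix
$L>0$, and alternate $A_1,A_2$ for at most $\lfloor L/\eps\rfloor-n$ steps. At the
first yes, ask each concept once more and stop. Use the associative verdict.
Since $\tau=(1-2\eps)^2$, the final $n$ answers are all yes with conditional
probability tending to 1, and summing a geometric series gives
\begin{equation}\label{eq:exp}
c\to1-e^{-4L},\qquad 4\eps\bar m\to1-e^{-4L}.
\end{equation}

\subsection{Two Concepts versus Three}

Let $\Gamma_n(m,\eps)$ be the supremum of $c$ over all models of $n$ concepts with
weights at most $\eps$, and all conjunction streams of length at most $m$.

\begin{theorem}\label{th:limit}
For every $L>0$,
\begin{equation}
\lim_{\eps\to0}\Gamma_n(\lfloor L/\eps\rfloor,\eps)=
\begin{cases}
1-e^{-4L}, & n=2,\\
4L/(1+L)^2, & n\ge3,\ L\le1,\\
1, & n\ge3,\ L\ge1.
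\end{cases}
\end{equation}
The limits are the same if only the associative verdict is allowed.
\end{theorem}

For $n=2$, Theorem \ref{th:two} gives $c\le1-(1-\eps)(1-2\eps)^{2m-2}$, and
(\ref{eq:exp}) matches this bound. For $n\ge3$, the upper bound is due to O'Donnell
and Venkateswaran (2021), who prove, in the notation of Section \ref{sec:mean},
that $1-s_M\le4L/(1+L)^2$ whenever $\sum_ta_{i_t}\le L\le1$. Their inequality
permits a different projection at every step. What we add, in Appendix
\ref{app:three}, is that three fixed projections approach it for every $L$.

Thus for very atypical items, two concepts need about $\ln(1/\delta)/(4\eps)$
collapses to reach $c=1-\delta$. Three concepts need at most about $1/\eps$,
however small $\delta$ is, and further concepts bring no additional advantage.

\subsection{Conjunction as a Lattice Operation}

Gabora and Aerts asked which algebraic operation corresponds to conjunction. Given
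a nonempty $S\subseteq\{1,\ldots,n\}$, ask the concepts in $S$ cyclically, and let
the number of cycles tend to infinity. The analytic verdict converges to the
infimum $\bigwedge_{i\in S}P_i$ (Halperin 1962). For the associative verdict, let
$Z_i^S$ project on the smallest subspace that contains the range of $P_i$ and is
invariant under all $P_j$ with $j\in S$. This is the concept $A_i$ extended by
whatever the contexts in $S$ can make of it. Put
\begin{equation}
E_S=\bigwedge_{i\in S}Z_i^S,\qquad c_S=\|E_S\psi\|^2 .
\end{equation}

\begin{theorem}\label{th:lattice}
The probability of associative acceptance converges to $c_S$, whatever the cyclic
order, and
\begin{equation}\label{eq:union}
c_{S\cup S'}\ge c_S+c_{S'}-1 .
\end{equation}
Let ${\cal F}$ be a family of nonempty subsets of $\{1,\ldots,n\}$. There is a
sequence of models in which $c_S\to1$ for $S\in{\cal F}$ and $c_S\to0$ for
$S\notin{\cal F}$ if and only if ${\cal F}$ is closed under unions.
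\end{theorem}

The proof is in Appendix \ref{app:lattice}. For two concepts, $1-Z_1^S$ projects on
the largest $Q$-invariant subspace of $\ker P$, so it equals
$(P^\perp\wedge Q)\vee(P^\perp\wedge Q^\perp)$, and similarly for $1-Z_2^S$.
Therefore {\bf pet fish} is
\begin{equation}
E_{\{1,2\}}=(P\vee Q)\wedge(P\vee Q^\perp)\wedge(P^\perp\vee Q).
\end{equation}
This expression is known in quantum logic as one of six that reduce to conjunction
in a Boolean algebra (see Megill and Pavi\v{c}i\'c 2001). Here it is the outcome of
a process. The strong guppy effect is the family ${\cal F}=\{\{1,2\}\}$. More
generally, an item can be a good example of a conjunction of $n$ concepts while
being a poor example of every smaller conjunction of them.

\section{Summary and Conclusions}

The context of a conjunction can be assembled from the contexts of its
constituents. This has the following consequences.

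\begin{itemize}
\item {\bf The Conjunction Problem.} The objection that sequential collapse cannot
give a guppy effect ceases to apply at the third collapse. Longer streams give the
strong effect, which lies beyond the bound (\ref{eq:ceiling}) of the superposition
models.
\item {\bf The Cost of Emergence.} An item with weights at most $\eps$ requires on
average at least $c/(4\eps)$ collapses. If each collapse takes a minimum time,
stronger guppy effects have a higher minimum latency, and a deadline limits the
effect according to Theorems \ref{th:two} and \ref{th:limit}.
\item {\bf What Remains of Logic.} After prolonged associative thought, one can no
longer infer the constituents from a conjunction. One can still infer a
conjunction from its parts, and for clear-cut judgments this is the only
constraint.
\end{itemize}

These are theoretical results, and we report no experiment. The state of each item
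remains a free parameter, so the testable content lies in the bounds rather than
in the ability to fit data. The bounds assume projective collapse, and are not
claimed for an arbitrary SCOP. The collapses are also understood to be internal:
people who are overtly asked a question again may simply repeat themselves, which
is a known difficulty for projective models (Khrennikov {\it et al.} 2014).

\section*{Appendices}
\appendix

\section{The Upper Bound for Two Concepts}\label{app:two}

An immediately repeated question returns the same answer and leaves the state
unchanged, so it can be deleted. A short branch can be extended by questions whose
answers are ignored. We may therefore assume that the stream alternates for exactly
$m$ steps. By symmetry it suffices to prove the bound with $a$ in place of
$\max(a,b)$ when the stream begins with $A$.

Put $k=m-1\ge2$, $\theta=\alpha+\beta$ and $g(t)=t^k+(1-t)^k$. Note that
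$\tau\ge0.64$. Define
\[
X=\|Q^\perp P^\perp\psi\|/\cos\alpha,\qquad Y=\|Q^\perp P\psi\|/\sin\alpha,
\]
with $Y=0$ if $a=0$. Then $X^2$ is the mean of $T$ in the state
$P^\perp\psi/\cos\alpha$, and $Y^2$ is the mean of $1-T$ in the state
$P\psi/\sin\alpha$. The records (\ref{eq:three}) arise from truth values that are
not both true, so they are rejected. By (\ref{eq:record}) and Jensen's inequality,
\begin{equation}\label{eq:jensen}
1-c\ge\cos^2\!\alpha\;g(X^2)+\sin^2\!\alpha\;Y^{2k}.
\end{equation}

The unit vectors $P^\perp\psi/\cos\alpha$ and $Q^\perp\psi/\cos\beta$ have
components $\cos\alpha$ and $\cos\beta$ along $\psi$. Their inner product thus has
modulus at least $\cos\alpha\cos\beta-\sin\alpha\sin\beta$, and hence
$\Delta:=X-\cos\theta\ge0$. Moreover
\[
\cos\theta\cos\alpha+\sin\theta\sin\alpha=\cos\beta=\|Q^\perp\psi\|
\le X\cos\alpha+Y\sin\alpha,
\]
so that $(Y-\sin\theta)\sin\alpha\ge-\Delta\cos\alpha$. Convexity, together with
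$g'(\tau)\ge0$ and $X^2-\tau\ge2\Delta\cos\theta$, gives
\begin{align*}
g(X^2)&\ge g(\tau)+2g'(\tau)\Delta\cos\theta,\\
Y^{2k}&\ge(1-\tau)^k+2k(1-\tau)^{k-1}(Y-\sin\theta)\sin\theta .
\end{align*}
Substituting in (\ref{eq:jensen}), we obtain
\[
1-c\ge(1-a)\tau^k+(1-\tau)^k+2k\Delta\cos\alpha
\bigl[\tau^{k-1}\cos\alpha\cos\theta-(1-\tau)^{k-1}\cos\beta\bigr].
\]
The bracket is at least $\tau^k-(1-\tau)^{k-1}$. This is nonnegative because
$\tau\ge\tau^2\ge1-\tau$, which proves (\ref{eq:two}).

\section{The Seven-Dimensional Model}\label{app:seven}

The set ${\cal D}$ is the convex hull of the seven corners of the cube other than
$(1,1,0)$. Take the direct sum of three lines and two planes. On the lines let
$(P,Q)$ be $(0,0)$, $(1,0)$ and $(0,1)$. These give the three corners with $c=0$.
On the planes let $P$ project on $(0,1)$ and $Q$ on $(\sqrt{1-t},\sqrt t)$, where
$t=1-\delta$ for one plane and $t=\delta$ for the other. The two basis vectors of a
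plane have weights $(1,t)$ and $(0,1-t)$.

Put $\ell=\lceil\delta^{-1}\ln(2/\delta)\rceil$, so that each concept is asked
$\ell+1$ times. In either plane $T=t$. By (\ref{eq:record}), successive answers
for a given concept agree independently with probability
$t^2+(1-t)^2\le1-\delta$. Rejection requires all the answers for one concept to be
no, so it has probability at most $2(1-\delta)^\ell\le\delta$. The seven basis
vectors thus give triples within $\delta$, in each coordinate, of the seven corners.

Let ${\cal C}$ be the convex hull of these triples. For $z\in{\cal D}_\delta$ and
$y\in{\mathbb R}^3$,
\[
y\cdot z+\delta\|y\|_1\le\max_{z'\in{\cal D}}y\cdot z'
\le\max_{z'\in{\cal C}}y\cdot z'+\delta\|y\|_1,
\]
so $z\in{\cal C}$. Take as coordinates of $\psi$ the square roots of the convex
coefficients of $z$, and multiply one coordinate in each plane by $i$. The
operators giving $a$, $b$ and $c$ are real, symmetric and block diagonal. All cross
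terms therefore vanish, and $\psi$ gives $z$.

Conversely, ${\cal D}_\delta$ contains points within $O(\delta)$ of the seven
corners. Any two corners differ in some coordinate. Hence for the corresponding
states $\xi,\zeta$, suitably ordered, there is an operator $0\le W\le1$ with
$\langle\xi,W\xi\rangle$ and $\langle\zeta,(1-W)\zeta\rangle$ both $O(\delta)$.
Cauchy--Schwarz gives $|\langle\xi,\zeta\rangle|=O(\sqrt\delta)$, so for small
$\delta$ the seven states are linearly independent. Finally,
$(\delta,\delta,1-\delta)\in{\cal D}_\delta$, and Theorem \ref{th:two} requires
$\delta\ge(1-\delta)(1-2\delta)^{2m-2}$. This is the stated bound on the length.

\section{The Construction with Three Concepts}\label{app:three}

Put $\rho=\max\{0,(1-L)/(1+L)\}$. We must bring $c$ arbitrarily close to $1-\rho^2$
for all small $\eps$. Turning a vector by many small projections, and obtaining
many projections from a few by separating scales, are devices from the work of
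Paszkiewicz (2012) and Kopeck\'a and M\"uller (2014); see also Kopeck\'a and
Paszkiewicz (2015). Here we must in addition respect a sharp limit on the number
of steps. The parameters of each stage below are fixed before the next stage begins.

\subsection*{An Ideal Process}

In $V={\mathbb R}^3$ take a unit vector $\phi$, and a vector $h$ with
$\langle h,\phi\rangle=1$ and $\|h\|>1$. We allow any orthogonal projection that
fixes $\phi$, at no cost. At cost $s$ we allow the map
\[
D(s)v=e^{-2shh^*}v=v-\sigma(s)\langle h,v\rangle h,\qquad
\sigma(s)=\bigl(1-e^{-2s\|h\|^2}\bigr)/\|h\|^2 .
\]
We claim that finite products of total cost less than $L$ take $\phi$ to vectors of
length arbitrarily close to $\rho$.

The free projections can replace the component of a vector in $\phi^\perp$ by any
strictly shorter vector of $\phi^\perp$. Indeed, projecting on successive lines of
this plane turns a vector through an angle $\omega$ in $N$ steps, and multiplies
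its length by $\cos^N(\omega/N)\to1$. Projecting on one more line and back then
shortens it by any desired factor.

Choose $\gamma$ with $\max\{1/2,1/(1+L)\}<\gamma<1$. First apply $D(s^*)$ with
$s^*=\ln(1/\gamma)/(2\|h\|^2)$. This takes $\phi$ to $\gamma\phi+w_0$, where
\[
w_0=(1-\gamma)\bigl(\phi-h/\|h\|^2\bigr)\in h^\perp,\qquad
0<d:=\langle\phi,w_0\rangle<1-\gamma .
\]
On the circle of radius $\|w_0\|$ about the origin of $h^\perp$, choose
$w_1,\ldots,w_M$ with $\langle\phi,w_k\rangle=d(1-2k/M)$ and $w_M=-w_0$. For large
$M$, define $s$ by $\gamma\sigma(s)=2d/M$. Then
\[
D(s)(\gamma\phi+w_k)=\gamma\phi+\bigl(w_k-\gamma\sigma(s)h\bigr).
\]
The vector in parentheses has the same component along $\phi$ as $w_{k+1}$, and it
is strictly longer, since $w_k\perp h$. Free projections therefore bring us to
$\gamma\phi+w_{k+1}$.

We finish at $\gamma\phi-w_0$, whose length is within $1/\|h\|$ of $2\gamma-1$. As
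$M\to\infty$ the cost tends to $s^*+d/\gamma$, and
$d/\gamma<(1-\gamma)/\gamma<L$. Choosing $\gamma$ near its lower limit, then $\|h\|$
large, and then $M$ large, proves the claim.

\subsection*{An Increasing Sequence of Operators}

Let $1-\Pi_1,\ldots,1-\Pi_N$ be the free projections used, so that $\Pi_j\phi=0$.
Put
\[
H_0=hh^*,\qquad H_j=\kappa^{2j}\Pi_j\quad(j\ge1),\qquad G_j=H_0+\cdots+H_j .
\]
Then $D(s)=e^{-2sG_0}$ and $\langle\phi,G_N\phi\rangle=1$. For $j\ge1$ and
$s=\kappa^{1-2j}$ we have $sG_j=\kappa\Pi_j+O(1/\kappa)$. Since
$\|e^{-G}-e^{-G'}\|\le\|G-G'\|$ for positive semidefinite $G,G'$, it follows that
$e^{-2sG_j}\to1-\Pi_j$ as $\kappa\to\infty$, while $s\to0$. Fix a large $\kappa$.
The ideal process is now approximated by a product of factors $e^{-2sG_j}$ whose
durations $s$ sum to less than $L$.

\subsection*{A Single Operator}

For large $r$ put $\lambda_j=r^{2j+1}$ and $t_j=r^{-2j-2}$, for $0\le j\le N$. On
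the direct sum ${\cal K}$ of $N+2$ copies of $V$, let $\Lambda$ act by the scalars
$0,\lambda_0,\ldots,\lambda_N$. Define an isometry $J:V\to{\cal K}$ (a Naimark
dilation) by
\[
Jv=\Bigl(\bigl(1-\textstyle\sum_iH_i/\lambda_i\bigr)^{1/2}v,\
(H_0/\lambda_0)^{1/2}v,\ \ldots,\ (H_N/\lambda_N)^{1/2}v\Bigr).
\]
If $f(0)=0$ then $J^*f(\Lambda)J=\sum_if(\lambda_i)H_i/\lambda_i$. In particular
$J^*\Lambda J=G_N$. We have $t_j\lambda_i\le1/r$ for $i\le j$, and
$1/\lambda_i\le t_j/r$ for $i>j$. Taking $f(\lambda)=1-e^{-2t_j\lambda}$, and then
its square, therefore gives
\begin{gather}
B_j:=J^*e^{-2t_j\Lambda}J=1-2t_jG_j+O(t_j/r)=e^{-2t_jG_j}+O(t_j/r),\label{eq:B}\\
\|(1-JJ^*)e^{-2t_j\Lambda}J\|^2\le\|(1-e^{-2t_j\Lambda})J\|^2=O(t_j/r).
\label{eq:leak}
\end{gather}
Replace each factor $e^{-2sG_j}$ by $\lfloor s/t_j\rfloor$ factors $B_j$. All the
factors are contractions, so by (\ref{eq:B}) the whole product changes by $O(1/r)$.
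Call the new product $B$. The numbers $t_j$, summed over its factors, total less
than $L$. Fix a large $r$.

\subsection*{The Concepts and the Stream}

Let ${\cal H}$ be the complexification of ${\cal K}\oplus{\cal K}$. For small
$\eps$ define isometries
\[
U_\pm v=\bigl((1-\eps\Lambda)^{1/2}v,\ \pm(\eps\Lambda)^{1/2}v\bigr),\qquad
U_0v=(Jv,0).
\]
Let $P_1^\perp=U_+U_+^*$, $P_2^\perp=U_-U_-^*$, and $P_i^\perp=U_0U_0^*$ for $i\ge3$.
With $\psi=U_0\phi$ we have $a_1=a_2=\eps\langle\phi,G_N\phi\rangle=\eps$, and the
other weights are zero.

For each factor $B_j$ of $B$, in order of application, the stream has one round. It
consists of $k=\lfloor t_j/\eps\rfloor$ alternating questions $A_1,A_2,\ldots$,
followed by $A_3$. At the first yes the stream abandons the rounds, asks every
concept once, and stops. The verdict is associative. The number of rounds does not
depend on $\eps$, so for small $\eps$ the length is at most $\lfloor L/\eps\rfloor$.

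Since $U_\pm^*U_\mp=1-2\eps\Lambda$, the first $k$ negative answers of a round take
$U_0v$ to
\[
U_\pm(1-2\eps\Lambda)^{k-1}(1-\eps\Lambda)^{1/2}Jv\ \longrightarrow\
(e^{-2t_j\Lambda}Jv,0)\qquad(\eps\to0).
\]
A negative answer for $A_3$ then gives $U_0B_jv$ in the limit. Thus the probability
that no yes occurs tends to $\|B\phi\|^2$. Summing (\ref{eq:leak}) over the rounds,
the limiting probability that the first yes is for $A_3$ is $O(1/r)$.

In the remaining case the first yes is for $A_1$ or $A_2$. Both $P_1$ and $P_2$
converge in norm to the projection on $0\oplus{\cal K}$, and the other $P_i$ fix this
subspace. Hence the final $n$ answers are all yes with conditional probability
tending uniformly to 1. We conclude that
$\liminf_{\eps\to0}c\ge1-\|B\phi\|^2-O(1/r)$, which can be made arbitrarily close to
$1-\rho^2$.

\section{The Associative Conjunction}\label{app:lattice}

\subsection*{Convergence and Necessity}

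Fix $S$ and $i\in S$. The probability that $A_i$ receives no yes in $\ell$ cycles is
$\langle\psi,\Psi^\ell(1)\psi\rangle$, where $\Psi$ is a composition of the maps
\[
X\mapsto P_i^\perp XP_i^\perp,\qquad
X\mapsto P_jXP_j+P_j^\perp XP_j^\perp\quad(j\in S,\ j\ne i).
\]
These are orthogonal projections for the inner product ${\rm tr}(X^*Y)$. By Halperin
(1962), the powers of a product of orthogonal projections converge to the orthogonal
projection on the intersection of their ranges. Here the intersection consists of the
$X$ that commute with all $P_j$, $j\in S$, and satisfy $XP_i=0$. It contains
$1-Z_i^S$. The kernel of any such $X$ is invariant and contains the range of $P_i$, so
$XZ_i^S=0$. Thus $Z_i^S$ is orthogonal to the intersection, and
$\Psi^\ell(1)\to1-Z_i^S$.

The operators giving the acceptance probability increase with $\ell$ to a limit $W$.
It satisfies $0\le W\le Z_i^S$ for each $i$, and $0\le1-W\le\sum_i(1-Z_i^S)$. The
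first relation makes $W$ vanish on the range of $1-E_S$. The second makes $1-W$ vanish
on the range of $E_S$. Hence $W=E_S$.

Each $Z_i^S$ commutes with the $P_j$, $j\in S$, and is a limit of polynomials in them.
For fixed $S$, the $Z_i^S$ therefore commute with one another. Let $X$ and $X'$ be the
products of $Z_i^{S\cup S'}$ over $i\in S$ and over $i\in S'$. Since $Z_i^S$ increases
with $S$,
\[
E_{S\cup S'}=XX'\ge X+X'-1\ge E_S+E_{S'}-1 .
\]
This proves (\ref{eq:union}), and with it the necessity of closure under unions.

\subsection*{Sufficiency}

Let ${\cal F}$ be closed under unions, and let ${\cal G}$ consist of its members with
at least two elements. For $F\in{\cal G}$, let $\phi_F\in\compl^F$ be the unit vector
with equal positive coordinates. Let $g_{F,i}$ be the component of the $i$-th basis
vector orthogonal to $\phi_F$. These vectors sum to zero, and distinct ones have inner
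product $-1/|F|$. For small $\eta>0$ put
\[
\eta_F=\eta^{\,n+1-|F|},\qquad f_{F,i}=g_{F,i}+\eta_F\phi_F .
\]
Let $K_{F,i}$ project on $f_{F,i}^\perp$ if $i\in F$, and be the identity otherwise. On
${\cal H}=\bigotimes_{F\in{\cal G}}\compl^F$ put $K_i=\bigotimes_FK_{F,i}$ and
$\psi=\bigotimes_F\phi_F$. Let $P_i=K_i$ if $\{i\}\in{\cal F}$, and $P_i=1-K_i$
otherwise. All limits below are for $\eta\to0$. Note that $K_i\psi\to\psi$.

Fix $S$. If $F\not\subseteq S$, choose $l\in F\setminus S$, and let $\phi_F^S$ be the
normalization of $\phi_F+|F|\eta_Fg_{F,l}$. It is orthogonal to $f_{F,j}$ for $j\ne l$,
so it is fixed by $K_{F,j}$ for all $j\in S$. If $F\subseteq S$, put $\phi_F^S=\phi_F$.
Then $\psi^S:=\bigotimes_F\phi_F^S\to\psi$.

Suppose $S\notin{\cal F}$. By closure under unions, some $i\in S$ belongs to no member of
${\cal F}$ contained in $S$. In particular $P_i=1-K_i$. Consider the subspace in which
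each factor with $i\in F$ is fixed to be $\phi_F^S$. It lies in $\ker P_i$, it is
invariant under $P_j$ for $j\in S$, and it contains $\psi^S$. Hence $Z_i^S\psi^S=0$, and
$c_S\to0$.

Suppose $S\in{\cal F}$. As the $Z_i^S$ commute, it suffices to show that
$Z_i^S\psi\to\psi$ for each $i\in S$. If $\{i\}\in{\cal F}$, this follows from
$Z_i^S\ge K_i$. Otherwise $S\in{\cal G}$ and $P_i=1-K_i$. Separate the factor
$\compl^S$, writing $K_j=K_{S,j}\otimes R_j$, $\psi^S=\phi_S\otimes\chi$ and
$f_j=f_{S,j}$. The range ${\cal Z}$ of $Z_i^S$ contains $f_i\otimes v$ for every $v$.
By invariance it also contains, for $j\in S$ with $j\ne i$,
\[
K_j(f_i\otimes\chi)=\Bigl(f_i-\frac{\langle f_j,f_i\rangle}{\|f_j\|^2}f_j\Bigr)
\otimes R_j\chi .
\]
Since $\langle f_j,f_i\rangle=\eta_S^2-1/|S|\ne0$, we get
$f_j\otimes R_j\chi\in{\cal Z}$ for all $j\in S$. Now $R_j$ fixes the factors of $\chi$
with $F\not\subseteq S$. It moves those with $F\subsetneq S$ by $O(\eta_F)$, and for these
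$\eta_F\le\eta\,\eta_S$. Since $\sum_jf_j=|S|\eta_S\phi_S$, the space ${\cal Z}$ contains
\[
\frac1{|S|\eta_S}\sum_{j\in S}f_j\otimes R_j\chi=\psi^S+O(\eta).
\]
Thus $Z_i^S\psi\to\psi$, and $c_S\to1$.

\section*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{\medskipamount}

Aerts, D., 2009, Quantum structure in cognition. {\it Journal of Mathematical
Psychology} {\bf 53}: 314-348.

Aerts, D., Aerts Argu\"elles, J., Beltran, L., Beltran, L., Sassoli de Bianchi, M.,
Sozzo, S. and Veloz, T., 2016a, Testing quantum models of conjunction fallacy on the
World Wide Web. arXiv:1609.07721.

Aerts, D., Aerts Argu\"elles, J., Beltran, L., Beltran, L., Sassoli de Bianchi, M.,
Sozzo, S. and Veloz, T., 2016b, Context and interference effects in the combinations of
natural concepts. arXiv:1612.06038.

Aerts, D., Broekaert, J., Gabora, L. and Veloz, T., 2012, The guppy effect as
interference. arXiv:1208.2362.

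Aerts, D. and Gabora, L., 2005, A theory of concepts and their combinations II: A
Hilbert space representation. {\it Kybernetes} {\bf 34}: 192-221.

Busemeyer, J. R., Pothos, E. M., Franco, R. and Trueblood, J. S., 2011, A quantum
theoretical explanation for probability judgment errors. {\it Psychological Review}
{\bf 118}: 193-218.

Gabora, L. and Aerts, D., 2002, Contextualizing concepts using a mathematical
generalization of the quantum formalism. {\it Journal of Experimental and Theoretical
Artificial Intelligence} {\bf 14}: 327-358.

Gao, J., 2015, Quantum union bounds for sequential projective measurements.
{\it Physical Review A} {\bf 92}: 052331.

Halmos, P. R., 1969, Two subspaces. {\it Transactions of the American Mathematical
Society} {\bf 144}: 381-389.

Halperin, I., 1962, The product of projection operators. {\it Acta Scientiarum
Mathematicarum (Szeged)} {\bf 23}: 96-99.

Hampton, J. A., 2013, Quantum probability and conceptual combination in conjunctions.
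{\it Behavioral and Brain Sciences} {\bf 36}: 290-291.

Harrow, A. W., Lin, C. Y.-Y. and Montanaro, A., 2017, Sequential measurements,
disturbance and property testing. {\it Proceedings of the 28th ACM-SIAM Symposium on
Discrete Algorithms}.

Khrennikov, A., Basieva, I., Dzhafarov, E. N. and Busemeyer, J. R., 2014, Quantum models
for psychological measurements: An unsolved problem. {\it PLoS ONE} {\bf 9}: e110909.

Kopeck\'a, E. and M\"uller, V., 2014, A product of three projections. {\it Studia
Mathematica} {\bf 223}: 175-186.

Kopeck\'a, E. and Paszkiewicz, A., 2015, Strange products of projections.
arXiv:1508.05029.

Marriott, C. and Watrous, J., 2005, Quantum Arthur-Merlin games. {\it Computational
Complexity} {\bf 14}: 122-152.

Megill, N. D. and Pavi\v{c}i\'c, M., 2001, Orthomodular lattices and a quantum algebra.
{\it International Journal of Theoretical Physics} {\bf 40}: 1387-1410.

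O'Donnell, R. and Venkateswaran, R., 2021, The quantum union bound made easy.
arXiv:2103.07827.

Osherson, D. and Smith, E., 1981, On the adequacy of prototype theory as a theory of
concepts. {\it Cognition} {\bf 9}: 35-58.

Paszkiewicz, A., 2012, In the Amemiya-Ando problem 3 is enough. arXiv:1208.0905.

Tull, S. and Ozawa, M., 2026, Quantum-like cognition in process theories: An analysis.
arXiv:2604.08604.
\par}

\end{document}
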